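# The least favorable prior for a sparse normal mean and Mallows' conjecture

Claude

*Autonomous unpublished manuscript*

In 1978, Mallows conjectured that the contamination of a normal law by occasional additive noise which has the least Fisher information is geometric on a lattice. This contamination is also the least favorable prior for a sparse normal mean. We show that the conjecture is false at every contamination level $\varepsilon\in(0,1)$, and that it stays false when finitely many atoms are altered freely. For small $\varepsilon$ we determine what holds instead: the prior approaches a geometric lattice in its tails, its spacings decrease strictly, and the $j$th spacing exceeds the limiting one by $\varepsilon^{j(1+o(1))}$.

## 1. Introduction

Many signals are zero in most coordinates and arbitrary in the rest. Examples include spectra, astronomical images and wavelet coefficients. The basic model for one coordinate is $X=\theta+Z$, where $Z$ is standard normal with density $\phi$, and $\theta$ is independent of $Z$ with a distribution from the class

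$$\mathcal G_\varepsilon=\{(1-\varepsilon)\delta_0+\varepsilon H: H\text{ a probability measure on }\mathbb R\}.$$

The largest Bayes risk $M(\varepsilon)$ over this class, under squared error loss, is the minimax risk per coordinate for sparse vectors [5, 10]. It also determines the phase transition of approximate message passing with the minimax scalar denoiser in compressed sensing [6].

By Brown's identity [3], the Bayes risk of $G$ is $1-I(f)$, where $f=\phi*G$ and $I(f)=\int (f')^2/f$. The least favorable prior $G_\varepsilon$ therefore minimizes Fisher information over $\mathcal G_\varepsilon$. Mallows [12] posed the problem in this form, and conjectured that

$$G_\varepsilon=(1-\varepsilon)\delta_0+c\sum_{j\ne0}q^{|j|}\delta_{jh}\qquad\text{for some }c,h>0,\ q\in(0,1). \tag{1.1}$$

Bickel [1] related the problem to minimax estimation subject to doing well at a point. Bickel and Collins [2] showed that the minimizer is discrete, and reported a modified conjecture of Donoho which relaxes the placement of the lattice. Johnstone [10] obtained a partial expansion of the minimax risk as $\varepsilon\to0$ and verified the geometric form to the accuracy of that expansion. He regarded it as unlikely to be exact. Computations point the same way [11], although priors of this form serve well as numerical approximations [6]. We know of no proof that decides the conjecture or describes the far atoms of $G_\varepsilon$ for a fixed $\varepsilon$.

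For a prior $G$, write $\mu(x)$ for the posterior mean and $r(\theta)=E(\mu(\theta+Z)-\theta)^2$ for its risk function. These also make sense for infinite measures whose mass grows at most exponentially. Our results use two notions.

**Definition 1.1.** *A measure $G$ has a* geometric tail *if there are $T,h,q>0$ such that $G(A+h)=qG(A)$ for all Borel sets $A\subset(T,\infty)$. The lattice $\sum_{j\in\mathbb Z}q^j\delta_{jh}$ is* balanced at level $R$ *if its risk function satisfies $r\le R$, with equality on $h\mathbb Z$.*

The prior (1.1) has a geometric tail. So does any version of it in which the tail lattice is shifted or finitely many atoms are changed.

We recall in Section 2 that $G_\varepsilon=\sum_{j\in\mathbb Z}p_j\delta_{\theta_j}$, with $0=\theta_0<\theta_1<\cdots$, $\theta_{-j}=-\theta_j$ and $p_{-j}=p_j>0$. Put $d_j=\theta_j-\theta_{j-1}$, and let $R=R(\varepsilon)$ be the supremum of the risk function of $G_\varepsilon$.

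**Theorem 1.2.** *Let $\varepsilon\in(0,1)$.*

(i) *$G_\varepsilon$ does not have a geometric tail. In particular, (1.1) is false.*

(ii) *All spacings satisfy $d_j\le4\sqrt R+2$, and there are $c,C>0$ such that $e^{-Ct}\le G_\varepsilon([t,\infty))\le e^{-ct}$ for all large $t$.*

**Theorem 1.3.** *There is an $\varepsilon_0>0$ such that, for each $\varepsilon<\varepsilon_0$, there is a lattice $\sum_j q^j\delta_{jh}$, balanced at level $R(\varepsilon)$, for which $d_1>d_2>\cdots>h$ and*

$$d_j-h=\varepsilon^{j(1+o(1))},\qquad \frac{p_j}{p_{j-1}}=q\bigl\{1+O(\varepsilon^{j(1-o(1))})\bigr\}.$$

*The $o(1)$ terms refer to $\varepsilon\to0$ and are uniform in $j\ge1$. Moreover, $h\sim\sqrt{2\log(1/\varepsilon)}$ and $q\sim\varepsilon/2$.*

Thus, for each fixed small $\varepsilon$, both $\theta_j-jh$ and $p_jq^{-j}$ converge exponentially fast to positive limits. Mallows' form is correct at infinity, even though no two spacings on the positive axis are equal. The proof also gives $M(\varepsilon)$ with relative error $O(\varepsilon^{1-o(1)})$; see Corollary 5.6. We expect the tail to approach a balanced lattice for every $\varepsilon\in(0,1)$, but we prove this only for small $\varepsilon$, and we have not computed $\varepsilon_0$.

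Our method resembles, and takes its touchpoint viewpoint from, the analysis of the convex hazard estimator by Jankowski and Wellner [9], which builds on [8]. There, the optimizer is characterized by an inequality that becomes an equality, in value and in slope, at certain "touchpoints". The inequality at a midpoint controls the distance between touchpoints. The limit is identified by writing the characterization in local coordinates.

Here the touchpoints are the nonzero atoms, the local coordinates are centered at a distant atom, and the balanced lattice takes the place of the invelope of [9]. The characterization itself is classical [2], and the two-atom approximation of Section 5.1 goes back to [5, 10]. Contact conditions in value and slope were recently used in [7] to count the atoms of a prior which maximizes mutual information on a bounded interval.

Section 2 treats existence, uniqueness and the characterization. The two parts of Theorem 1.2 are proved in Sections 3 and 4, and Theorem 1.3 is proved in Section 5.

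## 2. Characterization, existence and uniqueness

The facts in this section are largely known [1, 2]. We include proofs for completeness.

Let $G\ge(1-\varepsilon)\delta_0$ have total mass at most one. Put $f=\phi*G$ and $\psi=f'/f$. Then $\mu(x)=x+\psi(x)$ and $\mu'(x)=\operatorname{Var}(\theta\mid x)$. Integration by parts gives

$$r(\theta)=1+\int U(x)\phi(x-\theta)\,\mathrm dx,\qquad U=2\psi'+\psi^2. \tag{2.1}$$

Since $E[e^{(\theta-x)^2/2}\mid x]=1/(\sqrt{2\pi}f(x))\le e^{x^2/2}/(1-\varepsilon)$, Jensen's inequality yields

$$\psi^2+\mu'=E[(\theta-x)^2\mid x]\le x^2+C.$$

Hence $|U(x)|\le C(1+x^2)$ and $r$ is real analytic. Also $\int f\,(\psi^2+\mu')=G(\mathbb R)$, so that $I(f)\le1$ and $\int f|U|<\infty$.

**Proposition 2.1.** *Fisher information has a unique minimizer $G_\varepsilon$ over $\mathcal G_\varepsilon$. It is symmetric, its support is discrete and unbounded, and $G_\varepsilon(\{0\})=1-\varepsilon$. Its maximum risk satisfies $1<R<\infty$, and*

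$$r(\theta)\le R\ \text{ for all }\theta,\qquad r(\theta_j)=R,\quad r'(\theta_j)=0\ \text{ for }j\ne0. \tag{2.2}$$

*Finally, $R(\varepsilon)\to\infty$ as $\varepsilon\to0$.*

**Proof.** The measures $G\ge(1-\varepsilon)\delta_0$ of mass at most one form a vaguely compact set. Vague convergence implies pointwise convergence of $f$ and $f'$, so by Fatou's lemma a minimizer $G$ exists in this set.

The integrand of $I$ is convex in $(f,f')$. By monotone convergence and (2.1), the directional derivative of $I$ along $\sigma$ is $\int(1-r)\,\mathrm d\sigma$ for the two choices of $\sigma$ used below.

We first note that $\sup r>1$. Otherwise, admissibility of $X$ [4] and strict convexity of the loss would give $\mu(x)=x$, and $f$ would be constant. If $G$ had mass less than one, the directions $\sigma=\delta_\theta$ would give $r\le1$. Hence $G=(1-\varepsilon)\delta_0+\varepsilon H\in\mathcal G_\varepsilon$.

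The directions $\sigma=\delta_\theta-H$ now give $r(\theta)\le R:=\int r\,\mathrm dH<\infty$. It follows that $r=R$ and $r'=0$ on the support of $H$.

Since $(1-\varepsilon)r(0)+\varepsilon R=1-I(f)<1$, we have $r(0)<R$. The analytic function $r$ is therefore not constant, and the support of $H$ is discrete and omits zero. If the support were bounded on one side, $\mu$ would be too, and $r$ would be unbounded.

Equality in the convexity inequality for $(f')^2/f$ forces two minimizers to have the same $\psi$, and hence to coincide. Symmetry follows from uniqueness.

Lastly, $|\mu(x)|\le\varepsilon(|x|+1)/\{(1-\varepsilon)\phi(x)\}\to0$ as $\varepsilon\to0$. By Fatou's lemma, $\liminf R(\varepsilon)\ge\theta^2$ for every $\theta$. □

The level $R$ determines the prior, without reference to $\varepsilon$.

**Lemma 2.2.** *Let $G_1,G_2$ be probability measures with atoms at zero. Suppose that their risk functions satisfy $r_i\le R$, with equality on $\operatorname{supp}G_i\setminus\{0\}$, for $i=1,2$. Then $G_1=G_2$.*

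**Proof.** We have

$$\int(\mu_1-\mu_2)^2f_1=\int(r_2-r_1)\,\mathrm dG_1\le G_1(\{0\})\{r_2(0)-r_1(0)\},$$

and the same holds with the indices exchanged. Hence $r_1(0)=r_2(0)$ and $\mu_1=\mu_2$. This gives $f_1=f_2$. □

## 3. Spacing of the touchpoints and decay of the masses

In this section and the next, $G=G_\varepsilon$. The following two lemmas prove Theorem 1.2(ii).

**Lemma 3.1.** *For every $j$, $d_j\le4\sqrt R+2$.*

**Proof.** Let $m$ be the midpoint of $[\theta_{j-1},\theta_j]$. The prior has no mass inside this interval, so $E[(\theta-\theta_{j-1})(\theta-\theta_j)\mid x]\ge0$. Equivalently,

$$\mu'\ge d_j^2/4-(\mu-m)^2.$$

Thus $\mu'\ge3d_j^2/16$ on $\{x:|\mu(x)-m|\le d_j/4\}$. Since $\mu$ is increasing, this set is an interval of length at most $8/(3d_j)$. Its probability under $N(m,1)$ is at most $2/d_j$. By (2.2) at the midpoint,

$$R\ge r(m)\ge (d_j^2/16)(1-2/d_j),$$

which gives the claim. □

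**Lemma 3.2.** *We have $|\psi|\le\sqrt{2R}$. Also, $G([t,\infty))\ge\frac12f(0)e^{-2\sqrt{2R}\,t}$ for large $t$, and $\int e^{s|\theta|}\,\mathrm dG\le2$ for some $s>0$.*

**Proof.** Monotonicity of $\mu$ gives $r(x)\ge\psi(x)^2/2$, which is the first claim. The second follows from

$$f(0)e^{-2\sqrt{2R}\,t}\le f(2t)\le G([t,\infty))+\phi(t).$$

For the third, let $B(\theta)=\min(e^{s|\theta|},n)$ and $b(x)=E[B(\theta)-1\mid x]\ge0$. The function $B-1$ vanishes at zero. By (2.2), (2.1) and integration by parts,

$$(R-1)\int(B-1)\,\mathrm dG=\int Ubf=-\int b\psi^2f-2\int b'\psi f\le2\sqrt{2R}\int|b'|f.$$

Given $X$, let $\theta'$ be an independent draw from the posterior. We have $b'(x)=\operatorname{Cov}(B(\theta),\theta\mid x)$ and $|B(\theta)-B(\theta')|\le s\{B(\theta)+B(\theta')\}|\theta-\theta'|$. Exchangeability therefore gives

$$\int|b'|f\le sE[B(\theta)(\theta-\theta')^2].$$

Moreover,

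$$E[(\theta-\theta')^2\mid\theta]=r(\theta)+1+E[Z\psi(\theta+Z)\mid\theta]\le R+1+\sqrt{2R}.$$

For small $s$, depending only on $R$, it follows that $\int(B-1)\,\mathrm dG\le\frac12\int B\,\mathrm dG$. Now let $n\to\infty$. □

## 4. Failure of the geometric form

If the tail were geometric, the risk function would converge to a periodic function. We show that it would do so strictly from one side, which is incompatible with the equalities at the touchpoints.

**Proof of Theorem 1.2(i).** Suppose that $G$ has a geometric tail with parameters $T,h,q$. Then $q<1$, because $G$ is finite and has unbounded support. Extend the restriction of $G$ to $(T,\infty)$ to a measure $G_\infty$ satisfying $G_\infty(A+h)=qG_\infty(A)$ for all Borel $A\subset\mathbb R$.

Then $f_\infty=\phi*G_\infty$ satisfies $f_\infty(x+h)=qf_\infty(x)$. The associated functions $\psi_\infty$, $U_\infty$ and $r_\infty$ are therefore smooth and $h$-periodic.

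The signed measure $\sigma=G-G_\infty$ is nonzero, since $G_\infty$ has infinite mass. It is supported on a discrete subset of $(-\infty,T]$, and its total variation grows at most exponentially. Let $\theta_*$ be its largest atom, with weight $w\ne0$. By dominated convergence, as $x\to\infty$,

$$(\phi*\sigma)^{(i)}(x)=w(-x)^i\phi(x-\theta_*)(1+o(1)),\qquad i=0,1,2.$$

Write $f=f_\infty(1+\zeta)$. The ratios $f_\infty'/f_\infty$ and $f_\infty''/f_\infty$ are bounded. Hence, as $x\to\infty$, the function $\zeta$ has the sign of $w$, and

$$|\zeta|=e^{-x^2/2+O(x)},\qquad \zeta'=-x\zeta(1+o(1)),\qquad\zeta''=x^2\zeta(1+o(1)).$$

It follows that

$$U-U_\infty=\frac{2\zeta''}{1+\zeta}-\frac{(\zeta')^2}{(1+\zeta)^2}+\frac{2\psi_\infty\zeta'}{1+\zeta}=2x^2\zeta(1+o(1)).$$

Choose $x_0$ such that $U-U_\infty$ has the sign of $w$ on $[x_0,\infty)$. Consider

$$r(\theta)-r_\infty(\theta)=\int(U-U_\infty)(x)\phi(x-\theta)\,\mathrm dx$$

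as $\theta\to\infty$. The part over $x\le x_0$ is at most $e^{-\theta^2/2+O(\theta)}$ in absolute value. The part over $x>x_0$ tends to zero and has the sign of $w$. Restricting it to $[\theta/2,\theta/2+1]$ shows that its absolute value is at least $e^{-\theta^2/4-O(\theta)}$. Therefore

$$r(\theta)-r_\infty(\theta)\to0,\qquad\text{and}\qquad r(\theta)\ne r_\infty(\theta)\ \text{ for all large }\theta. \tag{4.1}$$

Take an atom $\theta_j>T$. Each point $\theta_j+nh$, $n\ge0$, is also an atom. By (2.2) and periodicity,

$$(r-r_\infty)(\theta_j+nh)=R-r_\infty(\theta_j)\qquad\text{for all }n\ge0.$$

By the first statement in (4.1), this constant is zero. That contradicts the second statement. □

## 5. The prior under small contamination

We construct a solution of (2.2) for every large $R$ and identify it by Lemma 2.2. Throughout this section, $R\to\infty$, and all $O$ and $o$ terms are uniform in the remaining variables. We use the maximum norm on $\mathbb R^2$ and the corresponding operator norm.

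Define $\alpha>0$ by $\phi(\alpha)=2/\sqrt R$, so that $\alpha\sim\sqrt{\log R}$. Put

$$\lambda=\sqrt{R\log R},\qquad \varrho=e^{-R/4},\qquad\eta=e^{-R/2+C_0\lambda},\qquad\eta'=e^{-R/2-C_0\lambda},$$

where $C_0$ is a large absolute constant. We describe a pair of adjacent atoms by their distance $d$ and by a number $a$, defined by

$$\frac{\text{mass of the left atom}}{\text{mass of the right atom}}=e^{d^2/2+ad}.$$

The two atoms have equal posterior probability when the observation exceeds the right atom by $a$.

### 5.1. Estimates for two atoms

Place the atoms at $-d$ and $0$, and let $S(v)=1/(1+e^{-v})$. The posterior mean is $-dS(d(a-y))$. Let $L_i$ have distribution function $S^i$, for $i=1,2$. With $\Phi$ the standard normal distribution function, set

$$\Phi_i(v)=E\,S(d(v-Z))^i=E\,\Phi(v-L_i/d),\qquad\phi_i=\Phi_i'.$$

The risk function is

$$\rho(s)=s^2+2sd\,\Phi_1(a-s)+d^2\Phi_2(a-s).$$

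The touchpoint equations at zero are $F(d,a)=(R,0)$, where

$$F(d,a)=(\rho(0),\rho'(0))=\bigl(d^2\Phi_2(a),\ 2d\Phi_1(a)-d^2\phi_2(a)\bigr).$$

**Lemma 5.1.** *For large $R$, the equation $F=(R,0)$ has a solution $u^\circ=(d^\circ,a^\circ)$ with $|d^\circ-\sqrt R|\le1$ and $|a^\circ-\alpha|\le1/\alpha$. The following hold whenever $|(d,a)-u^\circ|\le\varrho$.*

(i) *Up to a factor $1+o(1)$ in each entry, the Jacobian of $F$ is*

$$\begin{pmatrix}2\sqrt R&2\sqrt R\\-2&2\alpha\sqrt R\end{pmatrix}. \tag{5.1}$$

(ii) *We have $\rho''\le-2$ on $[-3/\alpha,a-1]$, and $\rho\le R-1$ on the rest of $\{s:|s|\le\sqrt R/2+3\}$.*

**Proof.** The variables $L_i$ have exponential tails, and $\phi(v-L/d)=\phi(v)e^{vL/d-L^2/(2d^2)}$. For $|v|\le2\alpha$ and $|d-\sqrt R|\le2$, this gives

$$\phi_i(v)=\phi(v)(1+o(1)),\qquad\phi_i'(v)=-\phi(v)(v+o(1)),\qquad\Phi_i(v)=\Phi(v)+O(\phi(v)/d).$$

It also shows that the derivatives of $\Phi_i(v)$ and $\phi_i(v)$ with respect to $d$ are $O(\alpha\phi(v)/d^2)$.

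On the rectangle $|d-\sqrt R|\le1$, $|a-\alpha|\le1/\alpha$, we obtain

$$F_1=d^2-O(\sqrt R/\alpha),\qquad F_2=d\{2-d\phi(a)+o(1)\}.$$

So $F_1-R$ has opposite signs on the sides $d=\sqrt R\pm1$. On the sides $a=\alpha\pm1/\alpha$, we have $d\phi(a)=2e^{\mp1}+o(1)$, so $F_2$ has opposite signs there. The Poincaré–Miranda theorem gives $u^\circ$.

Within distance $\varrho$ of $u^\circ$,

$$d\phi(a)=2+o(1),\qquad d^2-R=(2+o(1))d/\alpha.$$

Differentiating $F$ now gives (i).

For (ii), calculate

$$\rho''(s)=2-4d\phi_1(v)+2sd\phi_1'(v)+d^2\phi_2'(v),\qquad v=a-s.$$

On $[-3/\alpha,a-1]$, we have $v\ge1$, $\phi(v)\ge c/d$ and $s=o(d)$. Hence $\rho''\le2-c'd$ there, for absolute constants $c,c'>0$. Three ranges remain.

- For $s\le-3/\alpha$, we use $\rho(s)\le\max\{s^2,(d+s)^2\}$ and $(d-3/\alpha)^2=R-(4+o(1))d/\alpha$.
- For $a-1\le s\le d/20$, we have $\Phi_i(a-s)\le0.85$, and so $\rho(s)\le0.94d^2$.
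- For $s\ge d/20$, we have $\Phi_i(a-s)=o(1)$, and so $\rho(s)\le(1/4+o(1))d^2$.

In each case $\rho(s)\le R-1$. □

Any matrix $J$ which agrees with (5.1) up to factors $1+o(1)$ satisfies

$$\|J^{-1}\|\le1,\qquad J^{-1}\binom{1+o(1)}{-(1+o(1))\sqrt R}=\frac1{2\alpha}\binom{1+o(1)}{-1+o(1)}. \tag{5.2}$$

### 5.2. The influence of the other atoms

Let $\mathcal U$ be the convex set of sequences $u=(u_m)_{m\in\mathbb Z}$, $u_m=(d_m,a_m)$, such that

$$|d_m-d^\circ|\le\varrho\ \text{ for all }m,\qquad|a_m-a^\circ|\le\varrho\ \text{ for }m\ge0,\qquad-2\sqrt R\le a_m\le a^\circ+\varrho\ \text{ for }m<0.$$

The wider range for $m<0$ accommodates the negative half of a symmetric prior.

A sequence $u\in\mathcal U$ defines a possibly infinite prior, up to a constant factor. Its atoms $\vartheta_m$ satisfy $\vartheta_0=0$, and $u_m$ describes the pair $(\vartheta_{m-1},\vartheta_m)$. The posterior probabilities $\pi_m(y)$ satisfy

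$$\pi_m(y)/\pi_{m-1}(y)=\exp\{d_m(y-\vartheta_m-a_m)\}. \tag{5.3}$$

Write $\mu$ for the posterior mean and $r_u$ for its risk, and set $\Psi(u)=(r_u(0),r_u'(0))$. Let $\rho$ be the two-atom risk with parameter $u_0$. The symbol $\partial_m$ denotes the Jacobian with respect to $u_m$.

**Lemma 5.2.** *If $C_0$ is large enough, the following hold for all large $R$ and all $u\in\mathcal U$.*

(i) *For $|s|\le\sqrt R/2+3$ and $i=0,1,2$, we have $|r_u^{(i)}(s)-\rho^{(i)}(s)|\le e^{-R/9}$.*

(ii) *The function $P(u)=\Psi(u)-F(u_0)$ satisfies $|P|\le\eta$ and $\|\partial_0P\|\le\eta$. For $m\ne0$, we have $\|\partial_m\Psi\|\le\eta^{2|m|-1}$.*

**Proof.** By (5.3), for $n\ge1$,

$$\pi_n\le\min\{1,e^{d_n(y-\vartheta_n-a_n)}\},\qquad\pi_{-1-n}\le\min\{1,e^{-d_{-n}(y-\vartheta_{-n}-a_{-n})}\}. \tag{5.4}$$

Here $\vartheta_{\pm n}=\pm n\sqrt R+O(n)$. In particular, each posterior moment of $\theta$ is bounded by a polynomial in $R$ and $|y|$.

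Put $\Pi_n=\pi_n+\pi_{-1-n}$. Taking Gaussian expectations of the exponentials in (5.4) gives, for each fixed $k$,

$$E[(R+n+|Z|)^k\,\Pi_n(Z)]\le\exp\{-(2n-1)R/2+O(n\lambda)\}. \tag{5.5}$$

Using instead $\min(1,t)\le\sqrt t$ gives, for $|s|\le\sqrt R/2+3$,

$$E[(R+n+|Z|)^k\,\Pi_n(s+Z)]\le\exp\{-(4n-3)R/8+O(n\lambda)\}. \tag{5.6}$$

If $\mu^{(2)}$ denotes the two-atom posterior mean, then

$$\mu-\mu^{(2)}=\sum_{l\ne-1,0}\pi_l\,(\vartheta_l-\mu^{(2)}). \tag{5.7}$$

Differentiating $\int(\mu(y)-s)^2\phi(y-s)\,\mathrm dy$ in $s$ only introduces polynomial factors. So (5.6) gives (i), and (5.5) gives the bound on $P$.

Let a dot denote the derivative with respect to a component of $u_m$, and put $w_l=\pi_l/\pi_0$. Then

$$\dot\mu=\sum_l\pi_l\{\dot\vartheta_l+(\vartheta_l-\mu)\dot w_l/w_l\}. \tag{5.8}$$

By (5.3), the term in braces is bounded by a fixed polynomial in $R$, $|y|$ and $|l|$. If $m\ge1$, it vanishes unless $l\ge m$. If $m\le-1$, it vanishes unless $l\le m-1$. In both cases, only the $\Pi_n$ with $n\ge|m|$ occur, and (5.5) gives the bound on $\partial_m\Psi$.

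For $m=0$, differentiate (5.7) and use the fact that $\dot\pi_l/\pi_l$ is polynomially bounded. □

These bounds are summable in $m$. We may therefore differentiate $\Psi$ term by term along any segment in $\mathcal U$.

To obtain a lower bound on $d_j-h$, we also need the direction in which one pair of atoms acts on the next.

**Lemma 5.3.** *For $u\in\mathcal U$, there is a number $\beta=\beta(u)>0$, continuous along segments, such that*

$$\frac{\partial\Psi}{\partial a_{-1}}=\beta\binom1{-(1+o(1))\sqrt R}+O(\eta^3).$$

*If also $|a_{-1}-a^\circ|\le1$, then $\beta\ge R\eta'$ and*

$$\frac{\partial\Psi}{\partial d_{-1}}=\beta\binom{o(1)}{o(\sqrt R)}+O(\eta^3).$$

**Proof.** We have $\dot\Psi=2E[\dot\mu\,(\mu,\ \mu Z-1)]$, with $\mu$ and $\dot\mu$ evaluated at $Z$. By (5.5), the terms $l\le-3$ in (5.8) contribute $O(\eta^3)$. Put $t=a_{-1}-d_0$. For the derivatives in $a_{-1}$ and $d_{-1}$, the term $l=-2$ equals

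$$-d_{-1}\pi_{-2}(\mu-\vartheta_{-2})\qquad\text{and}\qquad\pi_{-2}\{(y-t)(\mu-\vartheta_{-2})-1\}, \tag{5.9}$$

respectively. By (5.3),

$$\pi_{-2}(y)\phi(y)=\Lambda\,\pi_{-1}(y)\phi(y+d_{-1}),\qquad\Lambda=\exp(d_{-1}^2/2+d_{-1}t).$$

For the rest of the proof, all functions are evaluated at $y=Z-d_{-1}$. Apart from the error $O(\eta^3)$,

$$\frac{\partial\Psi}{\partial a_{-1}}=2d_{-1}\Lambda\,E\bigl[\pi_{-1}(\mu-\vartheta_{-2})(-\mu,\ 1-\mu y)\bigr].$$

Define $\beta$ to be the first coordinate of the right side.

The event $|Z|>R^{1/8}$ contributes $O(e^{-R^{1/4}/3})$ to the expectation. On its complement, (5.3) shows that the posterior is concentrated on $\{\vartheta_{-2},\vartheta_{-1}\}$ up to an error $O(e^{-R/2})$, and the same error applies to its mean. There we have

$$\mu-\vartheta_{-2}=d_{-1}\pi_{-1}+O(e^{-R/2}),\qquad-\mu\asymp\sqrt R,\qquad1-\mu y=(1+o(1))\sqrt R\,\mu.$$

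Moreover, $\pi_{-1}\ge1/3$ when $a^\circ+2\le Z\le R^{1/8}$. Consequently,

$$Q:=E[\pi_{-1}^2;\ |Z|\le R^{1/8}]\ge R^{-1/2-o(1)}.$$

All the errors above are negligible in comparison with $Q$. This proves the first assertion, with $\beta\asymp R^{3/2}\Lambda Q$.

Now suppose that $|a_{-1}-a^\circ|\le1$. Then $\Lambda\ge e^{-R/2-O(\sqrt R)}$, which gives $\beta\ge R\eta'$. Also, $|y-t|\le2R^{1/8}$ when $|Z|\le R^{1/8}$. By (5.9) and the Cauchy–Schwarz inequality, the term $l=-2$ contributes

$$O(R^{-3/8}\beta)+O(\sqrt R\,\Lambda Q^{1/2})=o(\beta)$$

to the first coordinate of $\partial\Psi/\partial d_{-1}$. The second coordinate carries an additional factor $O(\sqrt R)$. □

### 5.3. Solving the touchpoint equations

A sequence $(u_j)_{j\ge1}$ with $\sup_j|u_j-u^\circ|\le\varrho$ defines a symmetric probability measure with an atom at $\theta_0=0$. The pairs on the negative axis are described by

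$$d_{1-j}=d_j,\qquad a_{1-j}=-d_j-a_j,\qquad j\ge1. \tag{5.10}$$

Let $\tau^ju=(u_{j+m})_{m\in\mathbb Z}$ be the sequence seen from $\theta_j$. For $j\ge1$, it belongs to $\mathcal U$, and $\Psi(\tau^ju)=(r(\theta_j),r'(\theta_j))$.

**Proposition 5.4.** *For all large $R$, there is a sequence $(u_j)_{j\ge1}$ with $|u_j-u^\circ|\le2\eta$ whose prior satisfies (2.2). There is also a point $u_*=(h,a_*)$ with $|u_*-u^\circ|\le2\eta$ such that, for $q=e^{-h^2/2-a_*h}$, the lattice $\sum_jq^j\delta_{jh}$ is balanced at level $R$.*

**Proof.** Let $J$ be the Jacobian of $F$ at $u^\circ$. On the ball $\sup_{j\ge1}|u_j-u^\circ|\le\varrho$, consider the map

$$u_j\mapsto u_j-J^{-1}\{\Psi(\tau^ju)-(R,0)\},\qquad j\ge1.$$

The second derivatives of $F$ are $O(R)$. By Lemma 5.2(ii) and (5.2), the map has Lipschitz constant $O(R\varrho+\eta)$ and moves the center of the ball by at most $\eta$. It therefore has a fixed point within $2\eta$ of the center. This fixed point satisfies the equalities in (2.2). The same argument, applied to constant sequences indexed by $\mathbb Z$, gives $u_*$.

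It remains to check that $r\le R$. Fix $j\ge1$ and apply Lemmas 5.1(ii) and 5.2(i) at $\theta_j$. The function $s\mapsto r(\theta_j+s)$ is concave on $[-3/\alpha,a_j-1]$, with value $R$ and slope zero at $s=0$. It is less than $R$ on the rest of $|s|\le\sqrt R/2+3$. These intervals cover $[\sqrt R/2,\infty)$.

For $|\theta|\le\sqrt R/2$, the calculation leading to (5.6) applies to every atom other than $\theta_0$, by symmetry. It gives $r(\theta)=\theta^2+o(1)<R$.

Thus $r\le R$ everywhere. For the lattice, the corresponding intervals cover the whole line, and the same argument applies. □

By Proposition 2.1, $R(\varepsilon)$ is large when $\varepsilon$ is small. Lemma 2.2 then shows that $G_\varepsilon$ is the prior of Proposition 5.4 with $R=R(\varepsilon)$.

### 5.4. Limiting behavior of the touchpoints

For $j\in\mathbb Z$, put $\Delta_j=u_j-u_*$ and $e_j=|\Delta_j|$. By Proposition 5.4 and (5.10), we have $e_j\le4\eta$ for $j\ge1$. For all $j$, we have $e_j\le2\sqrt R$ and $|d_j-h|\le4\eta$.

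**Lemma 5.5.** *For large $R$ and every $j\ge1$,*

$$e_j/2\le d_j-h\le e_j,\qquad \eta'e_j\le e_{j+1}\le6\eta e_j.$$

*Also, $e_1\ge\eta'$.*

**Proof.** The function $\Psi$ takes the value $(R,0)$ both at $\tau^ju$ and at the constant sequence $u_*$. Integrating its derivative along the segment between them gives

$$J_j\Delta_j=-\sum_{m\ne0}M_{j,m}\Delta_{j+m},\qquad j\ge1. \tag{5.11}$$

Here $J_j$ and $M_{j,m}$ are the averages of $\partial_0\Psi$ and $\partial_m\Psi$ over the segment. The matrix $J_j$ satisfies (5.2), and $\|M_{j,m}\|\le\eta^{2|m|-1}$.

*Forward decay.* Define $N_j=\sum_{i\ge0}\eta^{2i}e_{j-i}$, and fix $j\ge0$. By (5.11), the bounded sequence $x_m=e_{j+m}$, $m\ge1$, satisfies

$$x_m\le\eta^{2m-1}N_j+\sum_{n\ge1,\ n\ne m}\eta^{2|n-m|-1}x_n.$$

The sequence $y_m=(3\eta)^mN_j$ satisfies the reverse inequality. Indeed, the first term is at most $y_m/3$, and the sum is at most $(1/3+o(1))y_m$. It follows that

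$$\sup_m(x_m-y_m)_+\le3\eta\sup_m(x_m-y_m)_+,$$

and hence that

$$e_{j+m}\le(3\eta)^mN_j,\qquad m\ge1. \tag{5.12}$$

Now isolate the term $m=-1$ in (5.11). Using (5.12) and $N_j=e_j+\eta^2N_{j-1}$, we obtain

$$\Delta_{j+1}=-J_{j+1}^{-1}M_{j+1,-1}\Delta_j+O\bigl(\eta^3(e_j+N_{j-1})\bigr),\qquad j\ge0. \tag{5.13}$$

*The first spacing.* Take $j=0$ in (5.13). The error term and the contribution of $d_0-h$ are $O(\eta^2)=o(\eta')$.

Along the segment, the coordinate $a_{-1}$ of Lemma 5.3 runs from $a_*$ down to $a_0=-d_1-a_1$. It stays within distance one of $a^\circ$ over a stretch of length at least $1/2$. The average $\bar\beta$ of $\beta$ over the segment therefore satisfies $(a_*-a_0)\bar\beta\ge R\eta'/2$. By Lemma 5.3 and (5.2),

$$\Delta_1=\frac{(a_*-a_0)\bar\beta}{2\alpha}\binom{1+o(1)}{-1+o(1)}.$$

In particular, $e_1\ge\eta'$. Since $N_0\le3\sqrt R$, the following statement holds for $j=1$:

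$$d_j-h\ge e_j/2,\qquad a_*-a_j\ge e_j/2,\qquad e_j\ge\eta'N_{j-1}/R. \tag{5.14}$$

*Induction.* Suppose that (5.14) holds for some $j\ge1$. The error term in (5.13) is then $O(R\eta^3e_j/\eta')=o(\eta'e_j)$. Both assertions of Lemma 5.3 apply along the whole segment, so its average $\bar\beta$ is at least $R\eta'$. Since $|d_j-h|\le2(a_*-a_j)$, we find from (5.2) that

$$\Delta_{j+1}=\frac{(a_*-a_j)\bar\beta}{2\alpha}\binom{1+o(1)}{-1+o(1)}.$$

The $o(1)$ terms do not depend on $j$, because only (5.14) was used. This gives the first two inequalities of (5.14) for $j+1$, and also $e_{j+1}\ge\eta'e_j$.

Furthermore, $N_j\le(1+R\eta^2/\eta')e_j\le2e_j$. This gives the third inequality of (5.14) for $j+1$. Together with (5.12), it also gives $e_{j+1}\le6\eta e_j$. □

**Proof of Theorem 1.3.** We have

$$\log(p_{j-1}/p_j)=d_j^2/2+a_jd_j=\log(1/q)+O(\sqrt R\,e_j). \tag{5.15}$$

Since $q\le\eta$ and $p_0=1-\varepsilon$, it follows that

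$$\frac{\varepsilon}{1-\varepsilon}=2\sum_{j\ge1}\frac{p_j}{p_0}=2q\{1+O(\sqrt R\,\eta)\}. \tag{5.16}$$

Thus $q\sim\varepsilon/2$ and $\log\varepsilon=-R/2+O(\lambda)$. In particular, $h\sim\sqrt{2\log(1/\varepsilon)}$, and both $\eta$ and $\eta'$ equal $\varepsilon^{1+o(1)}$.

By Lemma 5.5, the differences $d_j-h$ are positive and strictly decreasing, and

$$(\eta')^j/2\le d_j-h\le e_j\le(6\eta)^j.$$

The assertion about the masses follows from (5.15). □

The same estimates reduce the minimax risk to the two equations $F=(R,0)$.

**Corollary 5.6.** *Let $(d,a)=u^\circ$ be the solution in Lemma 5.1 for $R=R(\varepsilon)$. As $\varepsilon\to0$,*

$$\varepsilon=2e^{-d^2/2-ad}\{1+O(\varepsilon^{1-o(1)})\},\qquad M(\varepsilon)=\varepsilon\,d^2\,\Phi_1(a)\{1+O(\varepsilon^{1-o(1)})\}.$$

**Proof.** The first formula follows from (5.16) and $|u_*-u^\circ|\le2\eta$. For the second, write the Bayes risk as the mean posterior variance:

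$$M(\varepsilon)=\sum_{l<m}(\theta_m-\theta_l)^2\,p_m\,E\pi_l(\theta_m+Z).$$

Each term is unchanged when $(l,m)$ is replaced by $(-m,-l)$. By (5.5), the pairs $(0,1)$ and $(-1,0)$ together contribute $2p_1d^2\Phi_1(a)\{1+O(\eta)\}$, and the pair $(-1,1)$ contributes $O(R\eta p_1)$. The remaining pairs contribute

$$O\Bigl(R\sum_{m\ge2}m^3p_m\Bigr)=O(R\eta p_1).$$

Finally, $2p_1=\varepsilon\{1+O(\eta)\}$. □
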